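# Exact tensor calculus on all closed manifolds: a finite list of transition maps

Claude

*Autonomous unpublished manuscript*

## Preface

Gourgoulhon and Mancini [1] give a method for symbolic tensor calculus on any manifold for which the user supplies an atlas with explicit transition maps. We prove that every closed manifold has such an atlas. Its transition maps can be taken piecewise rational over $\mathbb Q$, of any prescribed finite smoothness, and from a finite list that does not depend on the manifold. The results are theoretical, and no implementation is reported.

# 1. Introduction

## 1.1 What is an explicit atlas?

The running example of [1] is the sphere $\mathbb S^2$, with the transition map
$$(x,y)\mapsto (x,y)/(x^2+y^2).$$
This map and its inverse are rational, so changing charts is a substitution. Nothing of the kind is guaranteed for a general atlas. The inverse of a transition map may have no closed form, and equality is undecidable for sufficiently rich classes of closed forms [2].

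We add a single function to the arithmetic operations. Let $1\le r\le\infty$. A ***ramp*** is a $C^r$ function $\theta:\mathbb R\to\mathbb R$ that vanishes on $(-\infty,0]$ and is positive elsewhere. There are two main examples:

- $\theta(t)=t_+^{r+1}$ for finite $r$, where $t_+=\max(t,0)$;
- $\theta(t)=e^{-1/t}$ for $t>0$, with $r=\infty$.

A ***$\theta$-formula*** is a finite expression built from variables and rational constants by $+,-,\times,\div$ and $\theta$. It is ***valid*** at a point if no division by zero occurs there. A ***$\theta$-domain*** is the open set on which finitely many given $\theta$-formulas are valid and positive. For the first ramp, $\theta$-formulas are piecewise rational over $\mathbb Q$.

## 1.2 Earlier work

Triangulation gives every smooth manifold a piecewise linear atlas [3, 4], whose transition maps are in general not differentiable. The algebraic models of Nash and Tognoli [5, 6] give analytic transition maps and allow exact computation. Those maps, however, are defined implicitly, by polynomial equations that depend on the manifold. Atlases with birational transition maps have been studied as geometric structures [7, 8], but we know of no existence theorem covering all real closed manifolds.

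The closest constructions come from geometric design. Grimm and Hughes [9] and Ying and Zorin [10] build smooth surfaces from explicit charts. Della Vecchia, Jüttler and Kim [11] obtain piecewise rational surfaces of any topology and smoothness. The polynomial manifold splines of [12] require an affine atlas. In higher dimensions, the parameter manifolds of [13] are in general only $C^0$, and the algebraic gluing data of [14] are imposed to finite order along faces rather than on open overlaps.

Our proof uses three known ideas: Whitney's triangulation [4], the transverse fields of Cairns and Whitehead [15, 16], and blending of local pieces as in [9, 11]. The new step is to make the transverse field depend only on certain differences of the *blended* barycentric coordinates. The blending equations then become triangular and can be solved in both directions by formulas.

## 1.3 The aim of this paper

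**Theorem 1.** *Fix $n\ge1$ and a ramp $\theta$ of class $C^r$. There is a finite list $\mathcal L(n,\theta)$ of maps, each given by $\theta$-formulas on a $\theta$-domain of $\mathbb R^n$, with the following property.*

*Every closed smooth $n$-manifold $M$ has a finite $C^r$ atlas, compatible with its smooth structure, all of whose transition maps belong to $\mathcal L(n,\theta)$, domains included. Moreover, $M$ has a $C^r$ embedding $\lambda$ in a Euclidean space whose components are $\theta$-formulas in each chart.*

The theorem applies to every ordered pair of charts, so inverses are explicit too. It covers non-orientable manifolds and exotic smooth structures. For $\theta=t_+^{r+1}$, Theorem 2 in Chap. 4 turns it into a tensor calculus that

- needs only rational arithmetic and sign tests to evaluate a field at a rational point;
- has a decidable equality test;
- contains partitions of unity and approximates every tensor field;
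- changes charts at a cost independent of the manifold.

# 2. Differentiable manifolds

## 2.1 Introduction

We replace $M$ by a polyhedron with vertices on a lattice (Sec. 2.2) and equip it with transverse planes (Sec. 2.3). Blending its barycentric coordinates then gives the embedding $\lambda$ (Sec. 2.4).

Set
$$N=2n+1,\qquad \delta=\frac1{10(n+1)},\qquad \chi(t)=\frac{\theta(t)}{\theta(t)+\theta(1-t)}.$$
The function $\chi$ is $C^r$ and takes values in $[0,1]$. It vanishes exactly for $t\le0$ and equals $1$ for $t\ge1$.

We use two rational parameters $0<\eta\le\varepsilon$. **All constants in $O(\cdot)$ depend only on $n$ and $\theta$.** We first choose $\varepsilon$ small, in particular so that the finitely many $O(\varepsilon)$ bounds below are at most $\delta/2$. We then choose $\eta/\varepsilon$ small. Thus $\varepsilon$ and $\eta$ do not depend on $M$.

## 2.2 A lattice polyhedron

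Embed $M$ in $\mathbb R^N$ and let $\pi$ be the nearest-point projection onto $M$. We use the following form of Whitney's theorem [4, Chap. IV.B]. See [17, Sec. 4] and [18] for the dependence of the constants.

**Triangulation theorem.** *There is $c=c(n,N)>0$ such that, for every closed smooth $n$-submanifold $M\subset\mathbb R^N$ and every $\eta>0$, there are arbitrarily small $h>0$ and finite simplicial complexes $K$ in $\mathbb R^N$ for which:*

1. *$\pi:|K|\to M$ is a homeomorphism;*
2. *each $n$-simplex has diameter at most $h$ and altitudes at least $ch$;*
3. *$|K|$ lies within $\eta h$ of $M$.*

For item 3, note that each simplex of Whitney's complex lies in the convex hull of a subset of $M$ of diameter at most $h$. Its distance from $M$ is therefore quadratic in $h$.

Dilate by $1/h$. Write $P_m$ for the orthogonal projector onto $T_mM$ and $\nu_m$ for the normal space. Taking $h$ small enough, we obtain:

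**(F)** For each $m\in M$, the part of $M$ within distance $100$ of $m$ lies in a graph
$$\{m+u+\gamma(u):u\in T_mM,\ |u|\le100\}\subset M,$$
where $\gamma$ takes values in $\nu_m$, $\gamma(0)=0$ and $\|d\gamma\|\le\eta$. Also, $\|d\pi-P_m\|\le\eta$ within distance $10$ of $m$.

Let $v_a$, $a\in V$, be the vertices, and regard simplices as subsets of $V$. Put $q=\lceil\sqrt N/\eta\rceil$ and choose
$$x_a\in q^{-1}\mathbb Z^N,\qquad |x_a-v_a|\le\eta .$$
Give $\mathbb R^V$ the sup norm and set $X\mu=\sum_a\mu_ax_a$. For a simplex $\sigma$, let $T_\sigma$ be the span of the vectors $x_a-x_{a'}$ with $a,a'\in\sigma$.

Let $b(m)\in\mathbb R^V$ be the barycentric coordinates of the point of $|K|$ above $m$. Its support is a simplex, the ***carrier*** of $m$. The letter $\rho$ always denotes an $n$-simplex. We call $\rho$ ***near*** $m$ if $|x_a-m|\le6$ for some $a\in\rho$.

**Lemma 1.**

(a) *$|Xb(m)-m|\le2\eta$.*

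(b) *If $\rho$ is near $m$, its vertices $x_a$ lie within $O(\eta)$ of $m+T_mM$. Their projections form a simplex with altitudes at least $c/2$, and the orthogonal projector onto $T_\rho$ is $P_m+O(\eta)$.*

(c) *$\|b(m)-b(m')\|=O(|m-m'|)$. The points $x_a$ are distinct, and only $O(1)$ simplices are near any given point.*

*Proof.* Part (a) follows from item 3 and the rounding. In (b), the first claim follows from (F). The other two follow because we are moving the vertices of a uniformly nondegenerate simplex by $O(\eta)$.

Part (b) also holds for the unrounded simplices. By (F), $\pi$ therefore shrinks distances on each of them by a factor of at most $2$. Hence $b$ is $O(1)$-Lipschitz on each member of a finite closed cover of $M$, and so along paths in $M$. By (F), points at distance at most $1$ are joined in $M$ by a path at most twice as long. For points farther apart the estimate in (c) is trivial.

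The vectors $b(\pi v_a)$ are distinct unit vectors. So the vertices are separated by a positive constant, which gives the remaining claims. ∎

Let $\sigma$ be a simplex or the empty set. Call $\mu\in\mathbb R^V$ ***$\sigma$-admissible*** if its entries sum to $1$, it is supported on a simplex containing $\sigma$, and $\mu_a\ge-2\varepsilon$ for $a\notin\sigma$.

**Lemma 2.** *If $\mu,\mu'$ are $\sigma$-admissible and have norm $O(1)$, then*
$$\|\mu-\mu'\|=O(|X\mu-X\mu'|+\varepsilon).$$

*Proof.* If both vectors are nonnegative, they are values of $b$, and Lemma 1(a),(c) applies.

If $\sigma=\varnothing$, replace negative entries by zero and renormalize. This moves each vector and its image under $X$ by $O(\varepsilon)$.

Otherwise, let $e\in\mathbb R^V$ be the barycentre of $\sigma$. Replace the vectors by $e+t(\mu-e)$ and $e+t(\mu'-e)$. For a constant $t>0$ depending only on $n$ and the norm bound, these are $\varnothing$-admissible. Both differences in the estimate are multiplied by $t$. ∎

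## 2.3 Transverse planes

A linear subspace $F\subset\mathbb R^N$ is ***$m$-normal*** if it is the graph of a linear map $A:\nu_m\to T_mM$ with $\|A\|\le1$.

If $\rho$ is near $m$, such an $F$ is complementary to $T_\rho$. For $p\in\mathbb R^N$, define $B^\rho(p,F)\in\mathbb R^V$ as the unique vector supported on $\rho$ such that
$$\sum_aB^\rho_a=1,\qquad XB^\rho-p\in F. \tag{1}$$
These are the barycentric coordinates of $p$ after projection along $F$.

**Lemma 3.** *Let $F$ be $m$-normal, let $\rho$ be near $m$, and write $B^\rho=B^\rho(m,F)$.*

(a) *$\|B^\rho\|=O(1)$, $|XB^\rho-m|=O(\eta)$ and $\partial B^\rho/\partial A=O(\eta)$.*

(b) *If $\rho$ contains the carrier of $m$, then $B^\rho=b(m)+O(\eta)$.*

(c) *Let $\sigma$, possibly empty, lie in both $\rho$ and the carrier of $m$. If $B^\rho_a\ge-2\varepsilon$ for all $a\notin\sigma$, then $\|B^\rho-b(m)\|\le\delta/2$.*

*Proof.* Write $x_a-m=u_a+\xi_a$ with $u_a\in T_mM$ and $\xi_a\in\nu_m$. Then $\xi_a=O(\eta)$, and (1) reads
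$$\sum_aB^\rho_a=1,\qquad\sum_aB^\rho_a(u_a-A\xi_a)=0.$$
By Lemma 1(b), the matrix of this system has inverse of norm $O(1)$. Its derivative in $A$ is $O(\eta)$, and $XB^\rho-m=(I+A)\sum_aB^\rho_a\xi_a$. This proves (a).

In (b), the vector $b(m)$ solves the system up to $O(\eta)$. In (c), both vectors are $\sigma$-admissible, so Lemma 2 bounds their distance by $O(\varepsilon)$. ∎

Order the vertices lexicographically by their positions $x_a$, and the $n$-simplices by their ordered vertex lists. These orders are invariant under translations. Let $\rho(\sigma)$ be the first $n$-simplex containing $\sigma$. Let $Q_a$ be the orthogonal projector onto $T_{\rho(\{a\})}$, which is a rational matrix.

For a simplex $\sigma$, or for $\sigma=V$, define
$$
\beta^\sigma_a(\mu)=\prod_{a'\in\sigma}\chi\Big(2+\frac{\mu_a-\mu_{a'}}\delta\Big),\qquad
\Pi_\sigma(\mu)=\prod_{a\in\sigma}\big(I-\beta^\sigma_a(\mu)Q_a\big). \tag{2}
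$$
The matrix product is taken in increasing order. Put $F_\sigma(\mu)=\operatorname{Im}\Pi_\sigma(\mu)$ and $F(\mu)=F_V(\mu)$. Note that $F_\sigma(\mu)$ depends only on the differences $\mu_a-\mu_{a'}$ with $a,a'\in\sigma$.

**Lemma 4.** *Let $\sigma$ be a simplex.*

(a) *If $\max_a\mu_a\ge9\delta$ and $\mu_a\le4\delta$ for $a\notin\sigma$, then $F(\mu)=F_\sigma(\mu)$.*

(b) *If all vertices of $\sigma$ are within distance $6$ of $m$, then $F_\sigma(\mu)$ is $m$-normal for every $\mu$. The corresponding map $A$ is $C^r$ in $\mu$, with derivative $O(1)$.*

*Proof.* (a) The maximum is attained in $\sigma$. If $\mu_a\le7\delta$, the weight $\beta_a$ therefore vanishes in either product. If $\mu_a>7\delta$, its factors indexed by $a'\notin\sigma$ equal $1$.

(b) A vertex maximizing $\mu$ on $\sigma$ has $\beta_a^\sigma=1$, so $\Pi_\sigma$ has rank at most $N-n$. Every $Q_a$ with $a\in\sigma$ is $P_m+O(\eta)$, so the same observation gives
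$$\Pi_\sigma=I-P_m+O(\eta). \tag{3}$$
Its image is thus the graph of
$$A=P_m\Pi_\sigma\big[(I-P_m)\Pi_\sigma|_{\nu_m}\big]^{-1}.$$
The claims follow, since $\chi'$ is bounded. ∎

## 2.4 The embedding

For $\sigma\subset\rho$, define the weights
$$w^\sigma_\rho(p,F)=\prod_{a\in\rho\setminus\sigma}\chi\Big(2+\frac{B^\rho_a(p,F)}\varepsilon\Big),\qquad w_\rho=w_\rho^\varnothing .$$
Suppose $\|\mu-b(m)\|\le\delta$. Lemma 4, applied to the carrier of $m$, shows that $F(\mu)$ is $m$-normal. We may therefore set
$$S(m,\mu)=\frac{\sum_\rho w_\rho B^\rho}{\sum_\rho w_\rho}, \tag{4}$$
where the sums run over the simplices near $m$ and all terms are evaluated at $(m,F(\mu))$. By Lemma 3(b), at least one weight equals $1$.

**Proposition 5.** *For each $m\in M$, the equation $\mu=S(m,\mu)$ has a unique solution $\lambda(m)$ in the ball $\|\mu-b(m)\|\le\delta$. It satisfies*
$$\|\lambda(m)-b(m)\|\le\delta/2,\qquad X\lambda(m)-m\in F(\lambda(m)). \tag{5}$$
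*The map $\lambda:M\to\mathbb R^V$ is a $C^r$ embedding.*

*Proof.* By Lemma 3(c) with $\sigma=\varnothing$, every $B^\rho$ of positive weight is within $\delta/2$ of $b(m)$. Hence so is $S(m,\mu)$.

Lemmas 3(a) and 4(b) give $\partial_\mu B^\rho=O(\eta)$ and $\partial_\mu w_\rho=O(\eta/\varepsilon)$. There are $O(1)$ terms in (4), and the denominator is at least $1$. So
$$\|\partial_\mu S\|=O(\eta/\varepsilon)\le\tfrac12 .$$
The contraction principle gives $\lambda(m)$. Averaging (1) gives the second part of (5), and Lemma 3(a) gives $|X\lambda(m)-m|=O(\eta)$.

A simplex of positive weight contains a vertex maximizing $b(m)$, and that vertex is within distance $2$ of $m$. The index set in (4) can therefore be kept fixed as $m$ varies locally. Thus $S$ is $C^r$ where $\|\mu-b(m)\|<\delta$, and $\lambda$ is $C^r$ by the implicit function theorem.

Suppose $\lambda(m)=\lambda(m')$. Then $m'-m$ has length $O(\eta)$ and lies in an $m$-normal plane. Writing $m'-m=u+\gamma(u)$ as in (F), we get $u=A\gamma(u)$. Hence $|u|\le\eta|u|$, and $m'=m$.

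Finally, let $R(\mu)$ be the orthogonal projector onto $F(\mu)^\perp$, so that
$$R(\lambda(m))\,(X\lambda(m)-m)=0.$$
If $d\lambda(\zeta)=0$ for a tangent vector $\zeta$, differentiation gives $\zeta\in F(\lambda(m))\cap T_mM=0$. So $\lambda$ is an injective immersion of a compact manifold. ∎

# 3. Coordinate charts

## 3.1 Introduction

The embedding $\lambda$ was defined implicitly. We now attach to each simplex a chart in which $\lambda$ is a formula. The key is the following consequence of (1).

**(I)** If $\rho\supset\sigma$, the coordinates $B^\rho_a(p,F)$ with $a\notin\sigma$ depend only on $p$ modulo $F+T_\sigma$. So does the weight $w^\sigma_\rho(p,F)$.

## 3.2 Definitions

Let $\sigma=\{a_0<\dots<a_j\}$ be a simplex. Define $O_\sigma\subset\mathbb R^V$ by
$$\mu_a>2\delta,\qquad\mu_{a'}<3\delta,\qquad\mu_a>\mu_{a'}\qquad(a\in\sigma,\ a'\notin\sigma),$$
and put $U_\sigma=\lambda^{-1}(O_\sigma)$. These open sets cover $M$. Indeed, by (5) the set $\sigma=\{a:\lambda_a(m)>2\delta\}$ is a nonempty face of the carrier of $m$, and $m\in U_\sigma$.

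The ***coordinate formula*** $\Phi_\sigma(\mu)=(y,z)\in\mathbb R^j\times\mathbb R^{n-j}$ is
$$y_i=\mu_{a_i}-\mu_{a_0}\quad(1\le i\le j),\qquad z_a=B_a^{\rho(\sigma)}(X\mu,F_y)\quad(a\in\rho(\sigma)\setminus\sigma). \tag{6}$$
Here $F_y=F_\sigma(\mu)$, which depends only on $y$.

For the ***parametrization formula*** $\Psi_\sigma(y,z)=\mu$, first set
$$p=x_{a_0}+\sum_az_a(x_a-x_{a_0}),\qquad W=\sum_{\rho\supset\sigma}w^\sigma_\rho(p,F_y).$$
Then compute, in this order,
$$
\begin{aligned}
\mu_a&=\frac1W\sum_{\rho\supset\sigma}w^\sigma_\rho(p,F_y)\,B^\rho_a(p,F_y)\qquad(a\notin\sigma),\\
\mu_{a_0}&=\frac1{j+1}\Big(1-\sum_{a\notin\sigma}\mu_a-\sum_iy_i\Big),\\
\mu_{a_i}&=\mu_{a_0}+y_i .
\end{aligned} \tag{7}
$$

Both maps are $\theta$-formulas. To see this, choose by a fixed rule a rational basis of $T_{\rho(\sigma)}^\perp$. By (3) and Lemma 1(b) at $m=\pi(v_{a_0})$, the matrix $\Pi_\sigma$ carries it to a basis of $F_y$. For $\rho\supset\sigma$, Cramer's rule then solves (1), with a denominator that never vanishes. So $\Phi_\sigma$ is valid everywhere, and $\Psi_\sigma$ is valid where $W>0$.

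## 3.3 The charts and their ranges

**Proposition 6.** *The map $\varphi_\sigma=\Phi_\sigma\circ\lambda$ is a $C^r$ diffeomorphism from $U_\sigma$ onto the $\theta$-domain*
$$\Omega_\sigma=\{(y,z):W>0,\ \Psi_\sigma(y,z)\in O_\sigma\},$$
*and $\Psi_\sigma\circ\varphi_\sigma=\lambda$ on $U_\sigma$.*

*Proof.* **Step 1: a local form of (4).** Suppose $\mu\in O_\sigma$ and $\|\mu-b(m)\|\le\delta/2$. We claim that $F(\mu)=F_\sigma(\mu)$ and
$$S(m,\mu)=\frac{\sum_{\rho\supset\sigma}w^\sigma_\rho B^\rho}{\sum_{\rho\supset\sigma}w^\sigma_\rho},\quad\text{evaluated at }(m,F_\sigma(\mu)). \tag{8}$$

The first claim is Lemma 4(a). The hypotheses also show that $\sigma$ lies in the carrier of $m$, so every $\rho\supset\sigma$ is near $m$.

Let $\rho$ have positive weight in (4) or in (8). Lemma 3(c), with $\varnothing$ or $\sigma$ respectively, gives $\|B^\rho-\mu\|\le\delta$. Hence $B^\rho_a>\delta$ for $a\in\sigma$. It follows that $\rho\supset\sigma$ and $w_\rho=w^\sigma_\rho$. The two sums thus have the same nonzero terms.

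**Step 2: the inverse.** Let $m\in U_\sigma$ and $(y,z)=\varphi_\sigma(m)$. By (5) and (6),
$$m\equiv X\lambda(m)\equiv p\pmod{F_y+T_\sigma}.$$
Step 1 and (I) show that $W>0$ and that the first line of (7) returns $\lambda_a(m)$ for $a\notin\sigma$. The other two lines recover the remaining entries from $y$ and $\sum_a\lambda_a=1$.

So $\Psi_\sigma\circ\varphi_\sigma=\lambda$. Since $\lambda$ is an embedding, $\varphi_\sigma$ is an injective immersion between $n$-manifolds. It is therefore a diffeomorphism onto an open subset of $\Omega_\sigma$.

**Step 3: the range.** Let $(y,z)\in\Omega_\sigma$ and $\mu=\Psi_\sigma(y,z)$. Averaging (1) gives $X\mu\equiv p$ modulo $F_y+T_\sigma$. By (I), $\Phi_\sigma(\mu)=(y,z)$. It remains to show that $\mu$ is a value of $\lambda$.

The vector $\mu$ is supported on the vertices of the simplices containing $\sigma$. Its entries sum to $1$, and its negative entries total at least $-2n\varepsilon$. Hence $|X\mu-x_{a_0}|<2$. With $m_0=\pi(v_{a_0})$, Lemma 1(b) gives
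$$X\mu-m_0=u_0+\xi_0,\qquad u_0\in T_{m_0}M,\quad \xi_0\in\nu_{m_0},\quad |\xi_0|=O(\eta).$$
The plane $F_y$ is $m_0$-normal. The contraction principle solves
$$u=u_0+A(\gamma(u)-\xi_0)$$
in the ball $|u-u_0|\le1$. This yields a point $m\in M\cap(X\mu+F_y)$ within $O(\eta)$ of $X\mu$. All $\rho\supset\sigma$ are near $m$, and $F_y$ is $m$-normal.

Let $\mu'$ be the right side of (8) at $(m,F_y)$. By (I), it is defined and agrees with $\mu$ outside $\sigma$. Both vectors have sum $1$, and $X\mu'\equiv m\equiv X\mu$ modulo $F_y$. Therefore $X(\mu'-\mu)\in T_\sigma\cap F_y=0$, and $\mu'=\mu$.

By Lemmas 2 and 3(a), the vectors $B^\rho(m,F_y)$ with $\rho\supset\sigma$ and $w_\rho^\sigma>0$ are within $O(\varepsilon)\le\delta/2$ of one another. They are thus within $\delta/2$ of their average $\mu$, and so are positive on $\sigma$. Lemma 3(c) with the empty set now places them, and hence $\mu$, within $\delta/2$ of $b(m)$.

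Step 1 gives $S(m,\mu)=\mu'=\mu$. By uniqueness, $\mu=\lambda(m)$. ∎

## 3.4 Transition maps

*Proof of Theorem 1.* By Proposition 6,
$$\varphi_\tau\circ\varphi_\sigma^{-1}=\Phi_\tau\circ\Psi_\sigma
\quad\text{on}\quad\{W>0,\ \Psi_\sigma\in O_\sigma\cap O_\tau\}, \tag{9}$$
and $\lambda\circ\varphi_\sigma^{-1}=\Psi_\sigma$. These are $\theta$-formulas on $\theta$-domains.

If the overlap is nonempty, $\sigma\cup\tau$ lies in a carrier and is therefore a simplex. The components of $\Psi_\sigma$ vanish outside the simplices containing $\sigma$, and the inequalities indexed by those vanishing components are redundant. So (9) is determined by $\sigma$, $\tau$ and the rounded simplices that meet $\sigma\cup\tau$. It is unchanged when this configuration is translated.

After translating $x_{a_0}$ to the origin, the configuration has its vertices in the finite set
$$\{x\in q^{-1}\mathbb Z^N:|x|\le3\}.$$
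Since $q$ depends only on $n$ and $\theta$, only finitely many configurations occur over all manifolds. ∎

**Remark 1.** Formulas (2), (6) and (7) use only the lattice polyhedron. The fixed point of Proposition 5 never has to be computed.

**Remark 2.** Distinct simplices of equal dimension have disjoint sets $U_\sigma$, by the last inequality defining $O_\sigma$. After translating their bounded ranges apart, we can merge these charts. This leaves at most $n+1$ coordinate domains, which can serve as the parallelizable open sets of [1].

**Remark 3.** The interior of a compact manifold with boundary also has a finite atlas of $\theta$-formulas. Apply Theorem 1 to its double, and approximate a defining function of one half, in the $C^1$ topology, by a rational polynomial $f$ in $\lambda$. The set $\{f>0\}$ is diffeomorphic to the given interior. The transition formulas are unchanged, and each domain gains one inequality.

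# 4. Tensor fields

## 4.1 Introduction

In this chapter $r$ is finite and $\theta=t_+^{r+1}$. For $0\le s\le r$, a scalar field is ***of class $\mathcal R^s$*** if on each $\Omega_\sigma$ it is given by a valid formula built from rational constants, arithmetic operations and ramps $t_+^k$ with integers $k\ge s+1$.

For $s\le r-1$, a tensor field is of class $\mathcal R^s$ if its coordinate components are given by such formulas. These fields are $C^s$. They fit the storage scheme of [1], with one expression for each component in each chart.

## 4.2 The calculus

**Theorem 2.** *Let $M$ be a closed manifold with the above atlas, and let $0\le s\le r-1$.*

1. *The class $\mathcal R^s$ is closed under sums, tensor products, contractions, (anti)symmetrization and inversion of metrics. For $s\ge1$, Lie, exterior and Levi-Civita derivatives of such data are of class $\mathcal R^{s-1}$. For $s\ge2$, curvature is of class $\mathcal R^{s-2}$.*
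2. *Fields of class $\mathcal R^s$ are $C^s$-dense among $C^s$ tensor fields. Every open cover has a subordinate partition of unity of class $\mathcal R^r$.*
3. *Equality of fields of class $\mathcal R^s$ is decidable. Having rational coordinates does not depend on the chart, and all components take rational values at such points.*
4. *A change of chart adds a number of arithmetic operations and sign tests bounded in terms of $n$, $r$ and the tensor type.*
5. *For $r\ge3$, $M$ has a Riemannian metric whose components, Christoffel symbols and Riemann tensor are read, in every chart, from one finite table depending only on $n$ and $r$.*

*Proof.* (1) The algebraic operations use arithmetic and division by a nonvanishing determinant. Differentiation replaces $t_+^k$ by $k\,t_+^{k-1}$ and creates no new zeros of denominators.

(2) The metric $g_\lambda=\sum_ad\lambda_a\otimes d\lambda_a$ and the gradients $e_a$ of the functions $\lambda_a$ are of class $\mathcal R^{r-1}$. They satisfy
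$$\sum_ae_a\otimes d\lambda_a=\mathrm{Id}.$$
Every $C^s$ tensor field is therefore a combination of tensor products of the $e_a$ and $d\lambda_a$, with $C^s$ scalar coefficients. Each coefficient extends from the compact submanifold $\lambda(M)$ to $\mathbb R^V$. By the Weierstrass theorem, it is a $C^s$ limit of rational polynomials in $\lambda$.

For a partition of unity, normalize finitely many functions
$$\theta\Big(R^2-\sum_a(\lambda_a-c_a)^2\Big)$$
with suitable rational centres $(c_a)$ and small rational radii $R$.

(3) Treat the ramps in a formula from the inside out, splitting cases by the sign of each argument. This divides $\Omega_\sigma$ into finitely many semialgebraic sets over $\mathbb Q$. On each of them the formula is an explicit element of $\mathbb Q(y,z)$.

By continuity, the formula vanishes identically exactly when this element is zero for every piece with nonempty interior. Which pieces have nonempty interior is decidable [19]. The claims about rational points hold because every operation used preserves $\mathbb Q$.

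(4) The transition maps and their Jacobians come from a finite list.

(5) In the chart $\varphi_\sigma$, the metric $g_\lambda$ is determined by the nonzero components of $\Psi_\sigma$. By Sec. 3.4, there are finitely many possibilities for these. ∎

## 4.3 Volume form

Hodge duality involves $\sqrt{|\det g|}$. The square root can be avoided on a dense set of metrics.

**Proposition 7.** *Let $M$ be oriented. Every $C^s$ metric of constant signature is a $C^s$ limit of metrics of class $\mathcal R^s$ whose volume forms are also of class $\mathcal R^s$. Their Hodge operators preserve this class.*

*Proof.* By Theorem 2, we may start from a metric $g$ of class $\mathcal R^s$. The same theorem provides a partition of unity $h_1,\dots,h_k$ and 1-forms $\alpha_i$ of this class with $g^{-1}(\alpha_i,\alpha_i)^2>2$ on the support of $h_i$.

Choose an $n$-form $\omega$ of class $\mathcal R^s$ close to the volume form of $g$. The scalar field $f=\omega_{1\dots n}^2/|\det g|$ is of class $\mathcal R^s$ and close to $1$. It is the product of the functions
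$$f_i=\frac{1+(h_1+\dots+h_i)(f-1)}{1+(h_1+\dots+h_{i-1})(f-1)},$$
and $f_i=1$ where $h_i=0$. Starting from $g_0=g$, put
$$u_i=g_{i-1}^{-1}(\alpha_i,\alpha_i),\qquad
g_i=g_{i-1}+\frac{(f_i-1)\,u_i}{u_i^2+\theta(1-u_i^2)}\,\alpha_i\otimes\alpha_i .$$
The denominator is positive everywhere.

As $f\to1$ in $C^s$, every $g_i$ tends to $g$. We may thus assume $u_i^2>1$ on the support of $h_i$. The determinant formula for a rank-one update then gives $\det g_i=f_i\det g_{i-1}$ everywhere. Hence $g_k$ has volume form $\omega$. ∎

## 4.4 Why the ramp is needed

With rational functions alone, the embedding in Theorem 1 does not always exist. Since embeddings form a $C^1$-open set, $C^1$-density fails as well. This is a consequence of Comessatti's theorem [20]: if a smooth projective real surface is rational over $\mathbb C$, every orientable component of its real locus has genus at most one.

**Proposition 8.** *A closed connected orientable surface of genus at least two has no Euclidean embedding whose components are rational in every chart of some atlas.*

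*Proof.* The image of such an embedding would be a connected real analytic surface. Its complex Zariski closure $Z$ would be an irreducible unirational surface.

At each point of the image, the complexified germ is a smooth branch of $Z$. The image therefore lifts to a component of the real locus of the normalization, consisting of smooth points. It remains a component in a smooth projective model. That model is rational over $\mathbb C$ by Castelnuovo's theorem, contradicting Comessatti's theorem. ∎

# 5. Conclusion and perspectives

Every closed manifold supports the chart-based method of [1], with explicit changes of coordinates in both directions. For each dimension and each finite smoothness, one finite library of piecewise rational maps suffices. The resulting class of tensor fields is dense and has decidable equality. The ramp $e^{-1/t}$ gives a finite library of $C^\infty$ transition maps, for which we make no claim of decidability.

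Several questions remain:

- The library obtained here is far too large to tabulate, although each entry is generated by a local rule. How small can it be in dimension four?
- Can division be avoided, giving piecewise polynomial $C^r$ transition maps?
- Can the ramp be removed from the transition maps alone? Proposition 8 concerns fields and does not exclude this.
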